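\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Var}{Var}

\title{Permutation Invariance Removes the Curse of Dimensionality\\ from Demand Estimation with Endogenous Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market with $J$ products has $J^2$ price elasticities. Estimating them non-parametrically is hard for two reasons: the dimension of demand grows with $J$, and instrumenting for prices usually leads to an ill-posed inverse problem. We prove that both obstacles can be removed together. Inverse demand and inverse supply are unknown permutation-invariant analytic functions, with no model of consumer choice or firm conduct. Shocks are independent across products and have an unknown, compactly supported, strongly log-concave density. The instruments may have arbitrarily small support. Given $T$ markets, we construct an estimator whose squared error, summed over every own- and cross-price elasticity in all but $C(JT)^\eta$ markets, is at most $C(JT)^\eta$. Here $\eta>0$ is arbitrary and $C$ depends on neither $J$ nor $T$. Up to the factor $(JT)^\eta$, this is the accuracy of a correctly specified one-parameter logit. The number of markets can be an arbitrarily small power of the number of products, and one large market suffices to recover the unobserved demand and cost shocks. If permutation invariance is dropped, no number of markets polynomial in $J$ guarantees consistent elasticities.

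\medskip
\noindent\textbf{Keywords:} Demand Estimation, Permutation Invariance, Simultaneous Equations, Price Elasticities, Rates of Convergence
\end{abstract}

\section{Introduction}

Markups, diversion ratios and the price effects of taxes and mergers all depend on the matrix of price elasticities. This matrix is usually estimated from shares and prices in a modest number of markets, each with many products. The automobile data of \citet{blp}, for example, cover 20 markets with up to 150 products each.

Parametric models make such data sufficient, but their functional forms restrict the substitution patterns they can find. Non-parametric models avoid those restrictions and meet two difficulties. Demand for each product depends on all of its rivals, so the usual rates of convergence deteriorate with the number of products $J$. Prices also respond to unobserved quality, and non-parametric instrumental variables estimators can converge logarithmically slowly even with one product.

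\citet{sly} proposed that permutation invariance resolves the first difficulty: rivals matter through their characteristics and not through their labels. They supported the proposal with a representation theorem and with simulations. Their inference result takes the rate of the demand estimator as an assumption. They handle endogeneity through one additive first-stage residual per product, whereas an oligopoly price generally depends non-additively on the demand and cost shocks of every product. The central question therefore remained. When prices are set in equilibrium, does permutation invariance allow the elasticity matrix to be estimated at a rate that does not deteriorate with $J$?

We show that it does for analytic systems, and that the rate is nearly parametric. We work in the simultaneous equations model of \citet{bh14}, with $T$ markets and $N=JT$ product-market observations. Let $\cE_t$ be the elasticity matrix in market $t$. Under the assumptions of Section~\ref{sec:theory}, for every $\eta>0$ our estimator satisfies
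\begin{equation}\label{eq:intro}
\sum_{t=1}^T\min\Big\{1,\ \sum_{j,k=1}^J(\hat\cE_{t,jk}-\cE_{t,jk})^2\Big\}\le CN^\eta
\end{equation}
with probability at least $1-C/N$, where $C$ does not depend on $J$ or $T$ (Theorem~\ref{thm:elas}). Neither sum is divided by its number of terms. Thus own-price elasticities are typically estimated to within about $(JT)^{-1/2}$. Cross-price elasticities, whose size is of order $1/J$, are estimated to within about $J^{-1}T^{-1/2}$.

Three further results accompany \eqref{eq:intro}. First, the shocks themselves are recovered at a nearly parametric rate under any equilibrium selection, even when $T=1$ (Theorem~\ref{thm:shock}). Second, our class of systems contains mixed logit demand with an arbitrary distribution of analytic utility functions, together with Bertrand or collusive pricing, with constants free of $J$ (Proposition~\ref{prop:logit}). Third, without permutation invariance the inner sum in \eqref{eq:intro} can be of order $J$ in every market, for any estimator and any polynomial number of markets (Proposition~\ref{prop:lower}).

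The proof has two main steps. The first is to condition on all prices and shares and treat the \emph{instruments} as the dependent variables. Equilibrium makes all outcomes in a market depend on one another, but given those outcomes the instruments are independent across products. This yields a well-posed problem with $N$ observations, which determines the shocks. The second step passes from shocks to derivatives. An analytic function of many independent variables is unlikely to be much smaller than its gradient, and we make this quantitative without any loss in the dimension.

\section{Literature Review}

\subsection{Parametric and Semi-parametric Discrete Choice Models}

\citet{berry94} and \citet{blp} invert market shares to obtain an equation that can be instrumented. \citet{blintonp} and \citet{armstrong} study such parametric estimators as the number of products grows. \citet{lst} and \citet{wang} leave the distribution of random coefficients unspecified while keeping the logit structure, and the former make use of large $J$. Our estimator uses no random utility structure.

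\subsection{Nonparametric Demand Estimation}

\citet{bh14} give two routes to non-parametric identification. The first uses demand alone, with instruments that satisfy a completeness condition; see \citet{bchl} for a recent extension. \citet{compiani} turns it into an estimator whose number of coefficients grows rapidly with $J$. Rates along this route depend on the degree of ill-posedness \citep{cr}.

The closest work on scalability is \citet{monardo}, who approximates inverse demand by permutation-invariant polynomials and discusses related pooled estimators. At a fixed degree, his number of coefficients does not grow with $J$. A rate of convergence also requires control of the approximation error and of the inverse problem as $J$ grows. \citet{fuertes} obtains rates for conditional average elasticities under a control function assumption, with $J$ fixed. We know of no earlier rate for non-parametric structural elasticities that is uniform in $J$ and allows equilibrium prices.

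The second route adds an index restriction on supply, and it is the one we take. The resulting model is due to \citet{matzkin08}. \citet{bh18} show that conditions on the shock density can substitute for instruments with large support, and Lemma~\ref{lem:curv} below is a quantitative form of that idea. \citet{matzkin15} gives kernel estimators for a fixed number of equations, based on the joint density of the observables. Relative to the first route we assume more about supply and about the shocks, and we assume nothing about completeness or ill-posedness.

Several tools come from elsewhere. Sum representations of symmetric functions were developed for learning by \citet{zaheer}. \citet{bdot} exploit the small number of symmetric polynomials. \citet{tw} use the same count to obtain nearly parametric rates for ordinary regression on sets, assuming that the polynomial approximation error decays exponentially. Lemma~\ref{lem:net} combines this count with a conformal change of variable as in \citet{barvinok}. Weighting by the inverse density of an instrument follows \citet{lewbel}. Using the conditional law of an auxiliary variable to recover latent components is related to \citet{hst}, and estimation by pairwise tests follows \citet{birge}.

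\section{Theory}\label{sec:theory}

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and sup norms. For matrices, $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are the spectral, Frobenius and maximum row sum norms. The constants $B,M\ge1$ are fixed and known.

\subsection{Choice Models}

Each market $t=1,\dots,T$ has $J$ products and an outside good. Product $j$ has share $s_{jt}$, price $p_{jt}$ and characteristics $x_{jt}\in\R^{d-2}$. Set $y_{jt}=\log(Js_{jt}/s_{0t})$ and $w_{jt}=(y_{jt},p_{jt},x_{jt})$. The vector $w_t=(w_{1t},\dots,w_{Jt})$ lies in $\cW=[-B,B]^{dJ}$. The factor $J$ in $y_{jt}$ is a normalization, and Theorems~\ref{thm:shock} and~\ref{thm:elas} hold with any known factor in its place.

\begin{definition}[Inverse System]
An inverse system is a map $r=(r^D,r^S):\cW\to\R^J\times\R^J$. The pair $r_j(w)=(r^D_j(w),r^S_j(w))$ gives the quality index and the cost index of product $j$ that rationalize the market outcome $w$.
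\end{definition}

Let $Dr$ be the $2J\times2J$ Jacobian of $r$ with respect to $(y,p)$. Differentiating $r^D$ with the quality indices held fixed gives the matrix of elasticities $\partial\log s_j/\partial\log p_k$:
\begin{equation}\label{eq:elas}
\cE_r(w)=-(I-\mathbf 1s^\top)\,(\partial_yr^D)^{-1}\,(\partial_pr^D)\,\mathrm{diag}(p).
\end{equation}

\begin{assumption}[Permutation Invariance]\label{a:perm}
$r_j(w)=r_1(w_j,w_{-j})$ for every $j$, and $r_1$ is unchanged by permutations of its last $J-1$ arguments.
\end{assumption}

This is the identity independence and permutation invariance of \citet{sly}, imposed on the inverse system.

\begin{assumption}[Analyticity]\label{a:an}
$r$ extends holomorphically to the points of $\mathbb C^{dJ}$ at sup-norm distance less than $1/M$ from $\cW$, and $|r|_\infty\le M$ there.
\end{assumption}

\begin{assumption}[Regular Substitution]\label{a:reg}
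$\|Dr\|_2\le M$ and $\|(\partial_yr^D)^{-1}\|_2\le M$ on $\cW$.
\end{assumption}

Assumption~\ref{a:an} is a smoothness condition. It allows interactions of every order among rivals and does not restrict them to act through finitely many aggregates. Assumption~\ref{a:reg} says that demand is stably invertible and that no product has a large effect on all the others. Let $\cR$ be the set of systems satisfying Assumptions~\ref{a:perm}--\ref{a:reg}.

As an example, let $F$ be any distribution over utility functions $u(p,x)$, and let
\begin{equation}\label{eq:logit}
s_j=\int\pi_j\,dF,\qquad \pi_j=\frac{e^{\delta_j+u(p_j,x_j)}}{J+\sum_ke^{\delta_k+u(p_k,x_k)}}.
\end{equation}
Let prices satisfy the first-order conditions
\begin{equation}\label{eq:foc}
s_j+\sum_kO_{jk}(p_k-\mathrm{mc}_k)\frac{\partial s_k}{\partial p_j}=0,
\end{equation}
where $O_{jj}=1$ and, for $k\ne j$, $O_{jk}=o(x_j,x_k)$ for a fixed polynomial $o$ with values in $[0,1]$ on the cube. This covers single-product firms and partial or full collusion. It also covers a fixed number of multi-product firms, by coding ownership in binary characteristics.

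\begin{proposition}\label{prop:logit}
Suppose that $F$-almost every $u$ satisfies $-\partial_pu\ge1/M_0$ on $[-B,B]^{d-1}$ and extends holomorphically, with $|u|\le M_0$, to the complex $1/M_0$-neighborhood of that cube. Then $r_j=(\delta_j,\mathrm{mc}_j)$ satisfies Assumptions~\ref{a:perm}--\ref{a:reg}, with $M$ depending only on $d,B,M_0$ and $o$.
\end{proposition}

\noindent Proof: See Appendix~\ref{app:logit}.

\medskip
The size of $\cR$ can be bounded without reference to $J$.

\begin{lemma}\label{lem:net}
For $0<\epsilon\le1/2$, the class $\cR$ contains an $\epsilon$-net, for the distance $\sup_{\cW}|r-r'|_\infty$, whose log cardinality is at most $\exp\{C(\log(1/\epsilon))^{d/(d+1)}\}$. The constant $C$ depends only on $d,B,M$.
\end{lemma}

\noindent Proof: See Appendix~\ref{app:net}.

\subsection{Endogenous Covariates}

Each product has an observed pair of instruments $Z_{jt}\in\R^2$, a demand shifter and a cost shifter. It also has an unobserved pair $U_{jt}\in\R^2$, a demand shock and a cost shock. The structural equations are
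\begin{equation}\label{eq:model}
r_j(w_t)=V_{jt}:=Z_{jt}+U_{jt},\qquad r\in\cR.
\end{equation}
Unknown coefficients on the shifters and on $x_{jt}$ are absorbed into $r$. We treat the characteristics $x_t$ as fixed and arbitrary.

Call a function $g\ge0$ \emph{$\lambda$-strongly log-concave} if $g(u)e^{\lambda|u|^2/2}$ is log-concave. Let $\mathcal G$ be the set of $(1/M)$-strongly log-concave densities supported in $[-M,M]^2$.

\begin{assumption}[Instruments and Shocks]\label{a:iv}
The $2N$ vectors $Z_{jt},U_{jt}$ are independent. Each $Z_{jt}$ has a log-concave density $f$ with known compact support $\cZ$, and $f$ is $C^\infty$ on $\inter\cZ$. Each $U_{jt}$ has a density $g\in\mathcal G$, with support $\cU$.
\end{assumption}

The densities $f,g$ and the set $\cU$ are unknown. The demand and cost shocks of a product may be correlated, $g$ need not be smooth, and $\cZ$ may be arbitrarily small. Uniform instruments with truncated normal shocks are an example. The index $V_{jt}$ has density $f_V=f*g$ and support $\cV=\cZ+\cU$.

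\begin{assumption}[Equilibrium]\label{a:eq}
$(y_t,p_t)=\Phi_t(V_t)$ for an unknown measurable map $\Phi_t:\cV^J\to[-B,B]^{2J}$ that satisfies $r(\Phi_t(v),x_t)=v$ for all $v$.
\end{assumption}

Every price can thus depend on every shock in its market. There may be several equilibria, and the selection may differ across markets. What matters is that outcomes depend on qualities and costs, and not on how these divide into observed and unobserved parts. Random characteristics or selection devices that are independent of $(Z,U)$ are covered by conditioning on them.

Section~\ref{sec:est} defines an estimator $\hat r\in\cR$ with two tuning parameters, a bandwidth $b$ and a kernel order $\ell$. Both stay fixed as the sample grows. In the next two theorems, $C$ may depend on $d,B,M,f,g,\eta,b,\ell$ and the set $\cK$. It does not depend on $J$, $T$, $r$, the $x_t$ or the $\Phi_t$.

\begin{theorem}\label{thm:shock}
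Suppose Assumptions~\ref{a:perm}--\ref{a:eq} hold. Fix $\eta\in(0,1)$ and a compact set $\cK\subset\inter\cV$. If $b$ is small enough and $\ell$ is large enough, then with probability at least $1-C/N$ there is $\kappa\in[-2M,2M]^2$ such that
\[
\sum_{j,t:\ V_{jt}\in\cK}|\hat r_j(w_t)-V_{jt}-\kappa|^2\le CN^\eta.
\]
\end{theorem}

\noindent Proof: See Appendix~\ref{app:shock}.

\medskip
The residual $\hat r_j(w_t)-Z_{jt}$ therefore estimates $U_{jt}$ with mean squared error $O(N^{\eta-1})$, for a fraction of the products as close to one as desired. The shift $\kappa$ appears because we have not normalized the mean of the shocks. It has no effect on elasticities. The bound depends on $J$ and $T$ only through their product, so additional products are as useful as additional markets.

\subsection{Elasticities}

To recover derivatives we need equilibrium outcomes to respond stably to the indices.

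\begin{assumption}[Bounded Pass-Through]\label{a:lip}
$|\Phi_t(v)-\Phi_t(v')|_\infty\le M|v-v'|_\infty$ for all $t$ and all $v,v'\in\cV^J$.
\end{assumption}

Appendix~\ref{app:logit} gives mixed logit examples in which this holds for every $J$. For $v\in\cV^J$ and $w=(\Phi_t(v),x_t)$, define the loss in market $t$ as
\[
L_t(v)=\min\Big\{1,\ \sum_j|\hat r_j(w)-v_j-\kappa|^2+\|D\hat r(w)-Dr(w)\|_F^2+\|\cE_{\hat r}(w)-\cE_r(w)\|_F^2\Big\}.
\]
This loss includes every product in the market.

\begin{theorem}\label{thm:elas}
Suppose Assumptions~\ref{a:perm}--\ref{a:lip} hold, and fix $\eta\in(0,1)$. If $b$ is small enough and $\ell$ is large enough, then with probability at least $1-C/N$ there is $\kappa\in\R^2$ such that
\[
\sum_{t=1}^TL_t(V_t)\le CN^\eta\qquad\text{and}\qquad\sum_{t=1}^T\int L_t(v)\prod_{j=1}^Jf_V(v_j)\,dv\le CN^\eta.
\]
\end{theorem}

\noindent Proof: See Appendix~\ref{app:elas}.

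\medskip
The first bound concerns the observed markets. If $T\ge J^a$ for some $a>0$, we can choose $\eta$ so that $N^\eta/T\to0$. Then in 99\% of markets the whole elasticity matrix has squared Frobenius error $O(N^\eta/T)$.

The second bound concerns equilibria that were not observed. It gives average loss at most $C\Lambda N^\eta/T$ under any counterfactual distribution of $V_t$ whose density is at most $\Lambda$ times the actual one. For example, the costs and qualities of a fixed number of products may be redrawn from any bounded density on a compact subset of $\inter\cV$.

The rate cannot be improved by more than the factor $N^\eta$. In the logit submodel $r_j=(y_j+\alpha p_j,\,p_j)$, with a shock density of finite Fisher information, $\alpha$ cannot be estimated faster than $N^{-1/2}$. Its error enters all $N$ own-price elasticities.

Finite smoothness could not replace Assumption~\ref{a:an}. On a region where the products have disjoint ranges of characteristics, symmetry imposes no restriction, and the exponent in the lower bound of \citet{stone} tends to zero with $J$. The next result shows that analyticity without symmetry is also insufficient.

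\begin{proposition}\label{prop:lower}
Let $d=3$. There are $B,M,f,g$ with the following property. For every $a>0$ there are $c,J_0>0$ such that, whenever $J\ge J_0$ and $T\le J^a$, one can choose $x_1,\dots,x_T$ so that for every estimator $\hat\cE$, some system satisfying Assumptions~\ref{a:an}--\ref{a:lip} has
\[
\PP\Big(\sum_j\big(\hat\cE_{t,jj}-\cE_r(w_t)_{jj}\big)^2\ge cJ\ \text{ for every }t\Big)\ge\frac12.
\]
\end{proposition}

\noindent Proof: See Appendix~\ref{app:lower}.

\section{Estimation Procedure}\label{sec:est}

Index the observations by $i=(j,t)$, and write $\tilde r_i=\tilde r_j(w_t)$ for any system $\tilde r$. Let $K_b$ be the probability density on $\R^2$ proportional to $\exp\{-1/(1-|z/b|^2)\}$ on $|z|<b$. It is smooth and strongly log-concave. Let $S$ be the set of points at distance at least $2b$ from the complement of $\cZ$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S)$.

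The estimator rests on one identity. Given $V=(V_i)_{i\le N}$, Assumption~\ref{a:eq} fixes all prices and shares. The $Z_i$ are then independent, with densities $f(z)g(V_i-z)/f_V(V_i)$. Hence, with $\gamma_0=K_b*g$,
\begin{equation}\label{eq:key}
\E\Big[\frac{K_b(Z_i-z)}{f(Z_i)}\ \Big|\ V\Big]=\frac{\gamma_0(V_i-z)}{f_V(V_i)},\qquad z\in S.
\end{equation}
Up to scale, the right side is a translate of one function that is common to all products. The amount of translation is $V_i=r_i$, the quantity we want to estimate.

\begin{itemize}
\item \textbf{Stage 0 (Candidates).} Take a smallest $N^{-3}$-net $\cR_N$ contained in $\cR$, and a smallest $N^{-3}$-net $\Gamma_N$ contained in $\{K_b*\tilde g:\tilde g\in\mathcal G\}$, both in sup norm. For $\theta=(\tilde r,\gamma)\in\Theta=\cR_N\times\Gamma_N$, define the profiles $a_i^\theta(z)=\gamma(\tilde r_i-z)$ for $z\in S$.

\item \textbf{Stage 1 (Estimate $f$).} Compute a kernel density estimate $\hat f$ from the $Z_i$. Use a compactly supported Lipschitz kernel of order $\ell$ and bandwidth $(\log N/N)^{1/(2\ell+2)}$. Set $W_i(z)=K_b(Z_i-z)/\hat f(Z_i)$, with $W_i=0$ if $\hat f(Z_i)\le0$.

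\item \textbf{Stage 2 (Estimate $r$).} For two candidates $\theta,\theta'$, let $\tau_i^{\theta,\theta'}$ be the component of $a_i^{\theta'}$ orthogonal to $a_i^\theta$. If $\theta$ were correct, \eqref{eq:key} would make this component orthogonal to the mean of $W_i$, up to the error in $\hat f$. Choose $\hat\theta=(\hat r,\hat\gamma)$ to minimize
\[
Q(\theta)=\max_{\theta'\in\Theta}\frac{\sum_i\langle W_i,\tau_i^{\theta,\theta'}\rangle}{\big(\sum_i\|\tau_i^{\theta,\theta'}\|^2\big)^{1/2}},\qquad 0/0:=0.
\]

\item \textbf{Stage 3 (Elasticities).} Evaluate \eqref{eq:elas} at $\hat r$.
\end{itemize}

\section{Conclusion}

For analytic demand and supply, permutation invariance allows the full elasticity matrix to be estimated at a nearly parametric rate, for any number of products and with prices set in equilibrium.

The result is statistical. The estimator searches a finite but very large set, and the constants, although free of $J$, may be large. The proof uses log-concavity and the independence of shocks across products, so it does not cover unobserved market-wide shocks. It also gives neither confidence intervals nor guarantees for counterfactuals far from the distribution of the data. An efficient algorithm and an extension to dependent shocks are the natural next steps.

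\appendix

\section{Regularity of Traditional Choice Models}\label{app:logit}

Throughout the appendices, $C$ and $c$ are positive constants that may change from line to line and never depend on $J$ or $T$. We first record that the inverse function theorem is dimension-free in the sup norm.

\begin{lemma}\label{lem:ift}
Let $R$ be a holomorphic map into $\mathbb C^m$, defined on the complex sup-norm ball of radius $1/M$ about $e_0\in\R^m$ and real at real points. Suppose $|R|_\infty\le M$ and $\|DR(e_0)^{-1}\|_\infty\le M$. There is $\rho_1<1/M$, depending only on $M$, such that $R$ is injective on the ball of radius $\rho_1$ about $e_0$. Moreover, $R$ has a holomorphic inverse, real at real points, that maps the ball of radius $\rho=\rho_1/(2M)$ about $R(e_0)$ into that ball.
\end{lemma}

\begin{proof}
Cauchy's estimates along complex lines give $\|DR(e)-DR(e_0)\|_\infty\le C_M|e-e_0|_\infty$ for $|e-e_0|_\infty\le1/(2M)$. Choose $\rho_1$ so that $\|I-DR(e_0)^{-1}DR(e)\|_\infty\le1/2$ on the closed ball of radius $\rho_1$. This gives injectivity. If $|v-R(e_0)|_\infty<\rho$, then $e\mapsto e-DR(e_0)^{-1}(R(e)-v)$ is a contraction of that ball. Its iterates from $e_0$ are holomorphic in $v$, are real for real $v$, and converge uniformly.
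\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logit}]
Write $u_j=u(p_j,x_j)$, $\alpha_j=-\partial_pu(p_j,x_j)$ and $\pi_0=1-\sum_j\pi_j$. Then
\[
y_j=\delta_j+\log\frac{\int e^{u_j}\pi_0\,dF}{\int\pi_0\,dF}.
\]
The map $\delta\mapsto y$ is a bijection of $\R^J$ \citep{berry94}, and $|y-\delta|_\infty\le M_0$. On $\cW$ we therefore have $|\delta|_\infty\le C$, $c/J\le\pi_j\le C/J$ and $\pi_0\ge c$.

Call a $J\times J$ matrix \emph{local} if its $(j,k)$ entry is at most $C(1\{j=k\}+1/J)$ in absolute value. Sums and products of local matrices are local, and local matrices have bounded spectral and row sum norms. If $P$ has entries in $[0,C/J]$ and row sums at most $1-c$, then $(I-P)^{-1}=I+(I-P)^{-1}P$ is local.

We have $\partial\log\pi_j/\partial\delta_k=1\{j=k\}-\pi_k$ and $\partial\log\pi_j/\partial p_k=-\alpha_k(1\{j=k\}-\pi_k)$. Thus $\partial\log s/\partial p$ is local, and $\partial\log s/\partial\delta=I-P^0$ with $P^0_{jk}=\int\pi_j\pi_k\,dF/s_j$. Also $\partial\log s/\partial y=I-\mathbf1s^\top$. Both $P^0$ and $\mathbf1s^\top$ satisfy the conditions just stated for $P$. Hence
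\[
\partial_yr^D=(I-P^0)^{-1}(I-\mathbf1s^\top),\qquad(\partial_yr^D)^{-1},\qquad\partial_pr^D=-(I-P^0)^{-1}\frac{\partial\log s}{\partial p}
\]
are all local.

By \eqref{eq:foc}, the markups $m=p-\mathrm{mc}$ solve $(I-P)m=\zeta$, where
\[
P_{jk}=O_{jk}\frac{\int\alpha_j\pi_j\pi_k\,dF}{\int\alpha_j\pi_j\,dF},\qquad\zeta_j=\frac{s_j}{\int\alpha_j\pi_j\,dF}.
\]
This $P$ satisfies the same conditions, so $m$ is unique and $|m|_\infty\le C$. Let $\partial_l$ be the derivative in $\delta_l$ or $p_l$. Then $|\partial_l\zeta_j|\le C(1\{j=l\}+1/J)$ and $|\partial_lP_{jk}|\le(C/J)(1\{j=l\}+1\{k=l\}+1/J)$. Since $(I-P)\partial_lm=\partial_l\zeta+(\partial_lP)m$, the Jacobians of $m$ in $\delta$ and $p$ are local. This proves Assumption~\ref{a:reg}. Assumption~\ref{a:perm} follows from the uniqueness of $\delta$ and $m$.

Now perturb $(\delta,p,x)$ by a complex vector of small sup norm $\epsilon$. Each of $\pi_0$, $J\pi_j$, $\alpha_j$ and $O_{jk}$ changes by at most $C\epsilon$. On a ball of constant radius, therefore, $y$, $\zeta$ and the entries of $JP$ are holomorphic and bounded, and $\|P\|_\infty\le1-c$. So $m$ is holomorphic and bounded there too.

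The map $(\delta,p,x)\mapsto(y,p,x)$ has a block triangular Jacobian. Its row sums are bounded by Cauchy's estimate, and those of its inverse are bounded because $\partial_yr^D$ is local. Lemma~\ref{lem:ift} extends $r$ to a ball of constant radius about each point of $\cW$. If two of these balls meet, their intersection is convex and contains an open subset of $\cW$, where the two extensions agree. The extensions thus define one holomorphic function, which proves Assumption~\ref{a:an}.
\end{proof}

For Assumption~\ref{a:lip}, take $u=-\alpha p+u_0(x)$ with a common slope $\alpha$ and arbitrary heterogeneity in $u_0$. Suppose $J\pi_j\le\iota$ whenever all markups lie in $[0,2/\alpha]$. The formulas above give $\zeta_j=1/\alpha$, $m_j=1/\alpha+O(\iota)$ and $\|\partial m/\partial(\delta,p)\|_\infty=O(\iota)$. For a small constant $\iota$, the map $p\mapsto\mathrm{mc}+m$ is a sup-norm contraction of that set of prices. Its fixed point is Lipschitz in $(\delta,\mathrm{mc})$, uniformly in $J$, and hence so is $y$.

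\section{Proof of Main Results}

We may assume that $N$ is large, since the theorems are vacuous when $N\le C$. We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \citep{prekopa}. It implies that $f_V$ is log-concave. It also implies that the convolution of a $\lambda_1$- and a $\lambda_2$-strongly log-concave density is $(1/\lambda_1+1/\lambda_2)^{-1}$-strongly log-concave. A log-concave density is bounded, and is bounded away from zero on compact subsets of the interior of its support.

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}

Let $\Omega\subset\mathbb C$ be the open $1/(BM)$-neighborhood of $[-1,1]$. Let $\varphi$ be the conformal map of the unit disc onto $\Omega$ with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry it has real coefficients, and $\varphi(\sigma)=1$ for some $\sigma\in(0,1)$. For $w\in\cW$, the function
\[
\zeta\mapsto r_1(\varphi(\zeta)w)=\sum_{k\ge0}\psi_k(w)\zeta^k
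\]
is holomorphic on the disc and bounded by $M$. Hence $|\psi_k(w)|_\infty\le M$. Each $\psi_k$ is a fixed linear combination of the homogeneous Taylor terms of $r_1$ at $0$ of degree at most $k$. It is therefore a polynomial of degree at most $k$ that is symmetric in $w_2,\dots,w_J$. Setting $\zeta=\sigma$ shows that $r_1$ is uniformly within $M\sigma^{n+1}/(1-\sigma)$ of such a polynomial of degree at most $n$.

Let $\nu_n$ be the dimension of the space of scalar polynomials of this kind. An orbit of monomials is determined by the exponent of $w_1$ and by the multiset of nonzero exponents $\beta\in\mathbb N^d$ of the other products. For every $\tau>0$, the number of such multisets of total degree at most $n$ is bounded by
\[
e^{\tau n}\prod_{\beta\ne0}\frac1{1-e^{-\tau(\beta_1+\dots+\beta_d)}}
=\exp\Big\{\tau n+\sum_{k\ge1}\frac{(1-e^{-\tau k})^{-d}-1}{k}\Big\}\le\exp\{\tau n+C\tau^{-d}\}.
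\]
Here we used $(1-e^{-x})^{-d}-1\le Cx^{-d}$ for $x>0$. Taking $\tau=n^{-1/(d+1)}$ gives $\nu_n\le\exp(Cn^{d/(d+1)})$.

Choose $n\le C\log(1/\epsilon)$ so that the approximation error is at most $\epsilon/4$. The approximants form a bounded set in a normed space of dimension $2\nu_n$. They are thus covered by $(C/\epsilon)^{2\nu_n}$ balls of radius $\epsilon/4$. For each ball that contains an approximant, keep one corresponding member of $\cR$. Since $r_1$ determines $r$, these members form the required net. \qed

\subsection{Proof of Theorem~\ref{thm:shock}}\label{app:shock}

The first lemma says that the shape of a strongly log-concave function on a small disc determines how far it has been translated.

\begin{lemma}\label{lem:curv}
Let $\Delta\subset\R^2$ be a disc on which $\gamma_0\ge m_0>0$, and let $\gamma$ be $\lambda$-strongly log-concave. Suppose that for $l=1,2$ we have $c_l\in\R$, $h_l\in[-2M,2M]^2$ and
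\[
\|c_l\gamma(\cdot+h_l)-\gamma_0\|_{L^2(\Delta)}\le e_l.
\]
Then $|h_1-h_2|\le C(e_1+e_2)$, where $C$ depends only on $\Delta,m_0,\lambda,M$.
\end{lemma}

\begin{proof}
Assume $h=h_1-h_2\ne0$, and take any $\epsilon>2(e_1+e_2)/|\Delta|^{1/2}$, where $|\Delta|$ is the area. It suffices to show $|h|\le C\epsilon$. This is immediate if $\epsilon>m_0/2$, so suppose $\epsilon\le m_0/2$.

By Chebyshev's inequality, both functions $c_l\gamma(\cdot+h_l)$ are within $\epsilon$ of $\gamma_0$ on a set $\Delta'\subset\Delta$ of area at least $|\Delta|/2$. On $\Delta'$ they are at least $m_0/2$, so their logarithms differ by at most $4\epsilon/m_0$. With $\Psi=-\log\gamma$, the function
\[
\chi(u)=\Psi(u+h_1)-\Psi(u+h_2)
\]
is thus finite on $\Delta'$ and varies there by at most $8\epsilon/m_0$.

If $u$ and $u'=u+\sigma h/|h|$ lie in $\Delta'$, with $\sigma>0$, then convexity of $\Psi-\lambda|\cdot|^2/2$ gives $\chi(u')-\chi(u)\ge\lambda\sigma|h|$. Every line parallel to $h$ therefore meets $\Delta'$ in a set of diameter at most $8\epsilon/(m_0\lambda|h|)$. Fubini's theorem gives $|\Delta|/2\le C\epsilon/|h|$.
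\end{proof}

\paragraph{Step 1: Preliminaries.}
By Lemma~\ref{lem:net}, $\log|\cR_N|\le CN^\eta$. The functions $K_b*\tilde g$ with $\tilde g\in\mathcal G$ are supported in a fixed square, and their derivatives of each order are uniformly bounded. A bounded set in $C^k$ of a square has $\epsilon$-entropy $O(\epsilon^{-2/k})$ in sup norm \citep{kt}. Taking $k\ge6/\eta$ gives $\log|\Theta|\le CN^\eta$. All members of $\Gamma_N$ are $\lambda$-strongly log-concave for one $\lambda>0$.

Put $a_i^0(z)=\gamma_0(V_i-z)$. Since $\gamma_0$ is Lipschitz, some $\theta^*\in\Theta$ has $\|a_i^{\theta^*}-a_i^0\|\le CN^{-3}$ for all $i$. Since $\PP(f_V(V_i)<N^{-2})\le|\cV|N^{-2}$, with probability at least $1-C/N$ we have
\begin{equation}\label{eq:fv}
N^{-2}\le f_V(V_i)\le C\quad\text{for all }i.
\end{equation}

Let $W_i^0$ be $W_i$ with $f$ in place of $\hat f$. The closed $b$-neighborhood of $S$ is a compact subset of $\inter\cZ$, so $\|W_i^0\|\le C$. On that neighborhood, the standard bound for kernel estimators (Taylor's theorem, and Bernstein's inequality on a grid) gives $|\hat f-f|\le C(\log N/N)^{\ell/(2\ell+2)}$ with probability at least $1-C/N$. For $\ell\ge1/\eta$, this yields $\|W_i-W_i^0\|\le CN^{(\eta-1)/2}$ for all $i$.

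\paragraph{Step 2: The selected profiles fit.}
For $\tau=\tau^{\theta,\theta'}$, write $\|\tau\|^2=\sum_i\|\tau_i\|^2$. Given $V$, every $\tau$ is fixed and the $W_i^0$ are independent, with means $a_i^0/f_V(V_i)$ by \eqref{eq:key}. Hoeffding's inequality and a union bound over the $|\Theta|^2$ pairs show that, with probability at least $1-1/N$,
\[
\Big|\sum_i\Big\langle W_i^0-\frac{a_i^0}{f_V(V_i)},\tau_i\Big\rangle\Big|\le CN^{\eta/2}\|\tau\|\quad\text{for all }\theta,\theta'.
\]
By Step 1 and the Cauchy--Schwarz inequality, we may replace $W_i^0$ by $W_i$ and $a_i^0$ by $a_i^{\theta^*}$:
\begin{equation}\label{eq:conc}
\Big|\sum_i\langle W_i,\tau_i\rangle-\sum_i\frac{\langle a_i^{\theta^*},\tau_i\rangle}{f_V(V_i)}\Big|\le CN^{\eta/2}\|\tau\|.
\end{equation}
If $\theta=\theta^*$, the second sum vanishes. Hence $Q(\hat\theta)\le Q(\theta^*)\le CN^{\eta/2}$. If $(\theta,\theta')=(\hat\theta,\theta^*)$, then $\langle a_i^{\theta^*},\tau_i\rangle=\|\tau_i\|^2$, and \eqref{eq:fv} and \eqref{eq:conc} give $Q(\hat\theta)\ge c\|\tau\|-CN^{\eta/2}$. So $\|\tau^{\hat\theta,\theta^*}\|^2\le CN^\eta$. Let $e_i$ be the distance from $a_i^0$ to the span of $a_i^{\hat\theta}$. Then $e_i\le\|\tau_i^{\hat\theta,\theta^*}\|+CN^{-3}$, and
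\begin{equation}\label{eq:fit}
\sum_ie_i^2\le CN^\eta.
\end{equation}

\paragraph{Step 3: From profiles to shocks.}
Replace $\cK$ by its convex hull. As $b\downarrow0$, the open sets $\inter S+\inter\cU$ increase to $\inter\cV$. Hence they contain $\cK$ for small $b$. For a closed disc $\Delta\subset\inter\cU$, define the open set
\[
\mathcal O_\Delta=\{v:v-\Delta\subset\inter S\}\subset\inter\cV.
\]
These sets cover $\cK$. Fix a finite subcover whose members all meet $\cK$. Its intersection graph is connected because $\cK$ is connected.

Let $h_i=\hat r_i-V_i\in[-2M,2M]^2$. If $V_i\in\mathcal O_\Delta$, the substitution $u=V_i-z$ shows that $\|c_i\hat\gamma(\cdot+h_i)-\gamma_0\|_{L^2(\Delta)}\le e_i$ for some $c_i\in\R$. The function $\gamma_0$ is continuous and positive on $\Delta$. Lemma~\ref{lem:curv} gives
\begin{equation}\label{eq:pair}
|h_i-h_{i'}|\le C(e_i+e_{i'})\quad\text{whenever $V_i$ and $V_{i'}$ lie in the same member of the cover.}
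\end{equation}

Each member of the cover, and each nonempty intersection of two members, has positive probability under $f_V$. With probability at least $1-Ce^{-cN}$, each of these finitely many sets contains at least $cN$ of the $V_i$. By \eqref{eq:fit}, each then contains an observation with $e_i^2\le CN^{\eta-1}$, which we call its anchor. Let $\kappa$ be the value of $h$ at one anchor. Applying \eqref{eq:pair} along a chain of anchors of bounded length gives
\[
|h_i-\kappa|\le C\big(e_i+N^{(\eta-1)/2}\big)\quad\text{whenever }V_i\in\cK.
\]
Square this inequality, sum over $i$ and use \eqref{eq:fit}. \qed

\subsection{Proof of Theorem~\ref{thm:elas}}\label{app:elas}

We prove both bounds with $N^{6\eta}$ in place of $N^\eta$, which suffices because $\eta$ is arbitrary. We use two facts about a real polynomial $\psi$ of degree at most $n$, where $n\ge1$.

\begin{itemize}
\item[(P1)] For each $q\ge1$ there is a constant $A_q$, depending only on $q$, such that $\|\psi\|_{L^q}\le A_q^n\|\psi\|_{L^1}$ under every log-concave probability measure in every dimension \citep{bobkov,cw}.
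\item[(P2)] In two variables, $\sup_{|u|\le2}(\psi^2+|\nabla\psi|^2)\le A_0^n\int_{|u|\le1/2}\psi^2$ for an absolute constant $A_0$. To see this, expand $\psi$ in products of Legendre polynomials on $[-1/4,1/4]^2$. On bounded sets, these and their gradients grow at most exponentially in the degree.
\end{itemize}

Round the vector $\kappa$ of Theorem~\ref{thm:shock} to a grid of mesh $1/N$, which changes only the constant in that theorem. The pair $(\hat r,\kappa)$ then belongs to a deterministic list $\mathcal L$ with $\log|\mathcal L|\le CN^\eta$. In Steps 1--3 we fix $(\tilde r,\kappa)\in\mathcal L$ and study
\[
H_t(v)=\big(\tilde r_j(\Phi_t(v),x_t)-v_j-\kappa\big)_{j\le J}.
\]

\paragraph{Step 1: $H_t$ is analytic.}
By Rademacher's theorem, $\Phi_t$ is differentiable almost everywhere in $\cV^J$. At such points $Dr(\Phi_t(v),x_t)\,D\Phi_t(v)=I$, so $\|Dr(\Phi_t(v),x_t)^{-1}\|_\infty\le M$. By continuity this bound holds on all of $\cV^J$.

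For $v^0\in\cV^J$, apply Lemma~\ref{lem:ift} to $r(\cdot,x_t)$ at $\Phi_t(v^0)$. If $v\in\cV^J$ and $|v-v^0|_\infty<\rho$, then $|\Phi_t(v)-\Phi_t(v^0)|_\infty<\rho_1$ by Assumption~\ref{a:lip}. By injectivity, $\Phi_t$ agrees with the local inverse at such $v$. Thus $H_t$ extends holomorphically to the complex sup-norm ball of radius $\rho$ about $v^0$, with $|H_t|_\infty\le C$. The radius $\rho$ depends only on $M$.

\paragraph{Step 2: Polynomial approximation on cells.}
Let $\nu\le\rho/4$ be a constant, to be chosen in Step 3. Cut $\cV$ along a square grid of mesh $\nu$, and call the convex pieces with nonempty interior \emph{cells}. By John's theorem, each cell contains an ellipse and is contained in the concentric ellipse of twice the size. Let $\cK$ be the union of the concentric ellipses of half the size. This is a compact subset of $\inter\cV$, and it is the set to which we apply Theorem~\ref{thm:shock}.

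Condition on the cell containing each $V_{jt}$. In Steps 2--4, $\E$ and $\PP$ refer to this conditional law. Under it the $V_{jt}$ are independent and log-concave. There are finitely many cells, and $f_V$ is bounded below on $\cK$. So (P2) and an affine change of variables give
\begin{equation}\label{eq:remez}
\sup_{\text{cell of }V_{jt}}(\psi^2+|\nabla\psi|^2)\le CA_0^n\,\E\big[\psi(V_{jt})^21\{V_{jt}\in\cK\}\big]
\end{equation}
for every bivariate polynomial $\psi$ of degree at most $n$. Here $C$ depends on $\nu$, but $A_0$ does not.

Let $P_t=(P_{jt})_{j\le J}$ be the Taylor polynomial of $H_t$ of degree
\[
n=\Big\lceil\frac{2\log N}{\log(\rho/2\nu)}\Big\rceil
\]
at a fixed point $v^0$ in the product of the cells of market $t$. Cauchy's estimate along complex lines gives $|H_t-P_t|_\infty\le C(2\nu/\rho)^n\le CN^{-2}$ within complex distance $2\nu$ of $v^0$. A second application bounds each first partial derivative of $H_t-P_t$ by $CN^{-2}$ on the product of the cells. Since $TJ^2\le N^2$,
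\begin{equation}\label{eq:taylor}
\sum_t\Big(|H_t-P_t|^2+\|DH_t-DP_t\|_F^2\Big)(V_t)\le C.
\end{equation}

\paragraph{Step 3: One market.}
Define
\[
X_t=\sum_j|P_{jt}(V_t)|^21\{V_{jt}\in\cK\},\qquad Y_t=|P_t(V_t)|^2+\|DP_t(V_t)\|_F^2,\qquad\mu_t=\E|P_t(V_t)|^2.
\]
Theorem~\ref{thm:shock} controls the $X_t$, and we want to control the $Y_t$. We compare both with $\mu_t$.

Apply \eqref{eq:remez} to each coordinate of $P_{jt}$ as a function of $V_{jt}$, with the other products held fixed. This gives $\E X_t\ge cA_0^{-n}\mu_t$. By (P1), $\E X_t^2\le\E|P_t|^4\le A_2^{4n}\mu_t^2$. The Paley--Zygmund inequality yields
\begin{equation}\label{eq:pz}
\PP\big(X_t\ge cA_0^{-n}\mu_t\big)\ge cA_0^{-2n}A_2^{-4n}.
\end{equation}

Next let $\psi$ be any coordinate of $P_t$. Write $\nabla_k$ and $\Var_k$ for its gradient and variance in $V_{kt}$ alone. Applying \eqref{eq:remez} to $\psi$ minus its mean in $V_{kt}$ gives $\E|\nabla_k\psi|^2\le CA_0^n\,\E\Var_k\psi$. Each monomial of $\psi$ involves at most $n$ products. Hence the orthogonal Hoeffding decomposition $\psi=\sum_I\psi_I$, over sets $I$ of products, has only terms with $|I|\le n$. Therefore
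\[
\sum_k\E\Var_k\psi=\sum_I|I|\,\E\psi_I^2\le n\,\E\psi^2.
\]
Summing over coordinates gives $\E Y_t\le CnA_0^n\mu_t$, with no factor of $J$. Now $Y_t$ is a nonnegative polynomial of degree at most $2n$. With $q=2/\eta$, (P1) gives
\begin{equation}\label{eq:mom}
\|Y_t\|_{L^q}\le CnA_0^nA_q^{2n}\mu_t.
\end{equation}

The constants $A_0,A_2,A_q$ and $\rho$ do not depend on $\nu$. We can therefore fix $\nu$ so small that $nA_0^{2n}A_2^{4n}A_q^{2n}\le CN^\eta$. Put $\epsilon=cN^{-\eta}$. Then \eqref{eq:pz}, \eqref{eq:mom} and Markov's inequality give
\begin{equation}\label{eq:two}
\PP(X_t\ge\epsilon\mu_t)\ge\epsilon,\qquad\PP(Y_t>CN^{2\eta}\mu_t)\le N^{-2}.
\end{equation}

\paragraph{Step 4: All markets and all candidates.}
Let $m=\lceil8\epsilon^{-1}\log(N^2|\mathcal L|)\rceil\le CN^{2\eta}$. For each member of $\mathcal L$, order the markets so that $\mu_{(1)}\ge\dots\ge\mu_{(T)}$. This order is fixed given the cells, and the markets are independent.

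For $m\le l\le T$, Chernoff's bound and \eqref{eq:two} show that at least $\epsilon l/2$ of the first $l$ markets have $X_t\ge\epsilon\mu_t$, except with probability $e^{-\epsilon l/8}\le1/(N^2|\mathcal L|)$. When this happens,
\[
\mu_{(l)}\le\frac2{\epsilon^2l}\sum_tX_t.
\]
Also, the probability that $m$ or more markets have $Y_t>CN^{2\eta}\mu_t$ is at most $(TN^{-2})^m\le N^{-m}$.

Take a union bound over $l$ and over $\mathcal L$. With probability at least $1-C/N$, every member of $\mathcal L$ has a set $\mathcal B$ of at most $2m$ markets such that
\begin{equation}\label{eq:transfer}
\sum_{t\notin\mathcal B}Y_t\le CN^{2\eta}\sum_{l=m}^T\mu_{(l)}\le CN^{4\eta}\log N\sum_tX_t.
\end{equation}
This probability bound holds for every assignment of cells, so it also holds unconditionally.

\paragraph{Step 5: The observed markets.}
Apply \eqref{eq:transfer} to $(\hat r,\kappa)$. Theorem~\ref{thm:shock} and \eqref{eq:taylor} give $\sum_tX_t\le CN^\eta$. Using \eqref{eq:taylor} again,
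\[
\sum_{t\notin\mathcal B}\Big(|H_t(V_t)|^2+\|DH_t(V_t)\|_F^2\Big)\le CN^{6\eta}.
\]
By the chain rule, $D\hat r(w_t)-Dr(w_t)=DH_t(V_t)\,Dr(w_t)$. Assumption~\ref{a:reg} then gives $\|D\hat r-Dr\|_F\le M\|DH_t\|_F$.

Put $G=(\partial_yr^D)^{-1}\partial_pr^D$, and define $\hat G$ in the same way from $\hat r$. Then $\|G\|_2\le M^2$ and
\[
\hat G-G=(\partial_y\hat r^D)^{-1}\big[(\partial_p\hat r^D-\partial_pr^D)-(\partial_y\hat r^D-\partial_yr^D)G\big].
\]
Since $\hat r\in\cR$, we get $\|\hat G-G\|_F\le C\|D\hat r-Dr\|_F$. Finally $s_{jt}\le e^{2B}/J$ and $|p_{jt}|\le B$, so the two outer factors in \eqref{eq:elas} have bounded spectral norm. Hence $\|\cE_{\hat r}-\cE_r\|_F\le C\|DH_t\|_F$ at $w_t$. Each market in $\mathcal B$ has loss at most one, and so $\sum_tL_t(V_t)\le CN^{6\eta}$.

\paragraph{Step 6: Unobserved markets.}
For a fixed member of $\mathcal L$, the losses $L_t(V_t)$ are independent and lie in $[0,1]$. Let $\bar L$ be the unconditional mean of their sum. Chernoff's bound gives $\PP(\sum_tL_t(V_t)\le\bar L/2)\le e^{-\bar L/8}$. Hence, with probability at least $1-1/N$, every member of $\mathcal L$ satisfies
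\[
\bar L\le2\sum_tL_t(V_t)+8\log(N|\mathcal L|).
\]
Applying this to $(\hat r,\kappa)$ proves the second bound. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Let $Z_{jt}=(Z^D_{jt},Z^S_{jt})$ be uniform on $[-1,1]\times[2,3]$. Let $U_{jt}=(U^D_{jt},U^S_{jt})$ be standard normal truncated to $[-1,1]^2$. Take $B=8$ and $M=30$.

For large $J$, Hoeffding's inequality shows that there are $x_1,\dots,x_T\in\{-1,1\}^J$ with $|x_t\cdot x_{t'}|\le J^{3/4}$ for $t\ne t'$. Fix an integer $k\ge4a+4$, and put $\phi_t(x)=(x\cdot x_t/J)^{2k}$. Since $TJ^{-k/4}\le1/2$, the Gram matrix of the unit vectors $(x_t/\sqrt J)^{\otimes k}$ has spectral norm at most $3/2$. So for complex $x$ with $|x|_\infty\le9$,
\[
\sum_t|\phi_t(x)|\le\tfrac32\big|(x/\sqrt J)^{\otimes k}\big|^2\le\tfrac32\,9^{2k}.
\]
The matrix $(\phi_t(x_{t'}))_{t',t}$ is also within $1/2$ of the identity in row sum norm. For any signs $\sigma_{jt}\in\{-1,1\}$, there are thus functions $\psi_j=\sum_t\beta_{jt}\phi_t$ with $|\beta_{jt}|\le2$ and $\psi_j(x_t)=\sigma_{jt}$. Put $\epsilon=9^{-2k}/6$, so that $|\epsilon\psi_j|\le1/2$ for $|x|_\infty\le9$. The system
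\[
r_j^D=y_j+(1+\epsilon\psi_j(x))p_j,\qquad r_j^S=p_j
\]
satisfies Assumptions~\ref{a:an}--\ref{a:lip}. Prices lie in $[1,4]$, and the own-price elasticity is $-(1+\epsilon\sigma_{jt})p_{jt}(1-s_{jt})$.

Draw the signs independently and uniformly. Given the data they remain independent, and $\sigma_{jt}$ is observed only through
\[
y_{jt}+p_{jt}-Z^D_{jt}=U^D_{jt}-\epsilon\sigma_{jt}p_{jt}.
\]
Call $(j,t)$ ambiguous if both signs have posterior probability at least $1/3$. This occurs whenever $|U^D_{jt}|\le1/2$, because the likelihood ratio then lies between $e^{-1/2}$ and $e^{1/2}$. That event has probability at least $1/2$. So, except with probability $Te^{-cJ}$, every market has at least $J/4$ ambiguous products.

For large $J$, the two possible elasticities of a product differ by at least $\epsilon$. Given the data, any estimator therefore errs by at least $\epsilon/2$ on each ambiguous product with probability at least $1/3$, independently across products. Except with total probability $2Te^{-cJ}$, every market has at least $J/24$ such errors. For large $J$ this exceptional probability is below $1/2$, so the conclusion holds for some fixed choice of signs. \qed

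\end{document}
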